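\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[mathscr]{eucal}

\title{A direct proof of the regularity of quasilinear equations \\ on degenerate singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def \div {\mathrm{div}}
\def \dist {\mathrm{dist}}
\def \S {\mathscr{S}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Teixeira's theorem that, at points where $Du$ vanishes, a solution to a $p$-Laplacian type equation with Dini coefficients is almost as regular as the constant coefficient theory and the source term allow. Earlier proofs argue by compactness and quote the $C^1$ estimate for equations with varying coefficients. The present one uses neither. It rests on one inequality between scales, obtained by summing a linear recurrence, which shows that at a critical point the size of the gradient is controlled by its oscillation. The argument covers all $1<p<\infty$ at once and gives the decay of the gradient itself. \medskip

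\noindent \textit{MSC2020:} 35J70, 35J75, 35J62, 35B65.

\medskip

\noindent \textbf{Keywords:} Quasilinear elliptic equations, critical points, Dini coefficients, gradient estimates.
\end{abstract}

\section{Introduction}

This paper concerns the behavior near critical points of weak solutions to
\begin{equation}\label{Eq}
	-\div \left( a(X,Du) \right) = \mu \quad \text{in } \Omega \subset \mathbb{R}^n, \quad n \ge 2,
\end{equation}
where $\mu \in L^q(\Omega)$, $q>n$. The example to keep in mind is $a(X,\xi) = \varsigma(X)|\xi|^{p-2}\xi$, with $\varsigma$ continuous and trapped between two positive constants. For $p \ne 2$, uniform ellipticity is lost on the singular set
$$
	\S(u) := \{ X \in \Omega : Du(X) = 0 \}.
$$

When the coefficients are constant and $\mu=0$, solutions have H\"older continuous gradients, by the works of Ural'tseva \cite{U}, Uhlenbeck \cite{Uhl}, DiBenedetto \cite{DiB}, Lewis \cite{Lewis} and Tolksdorf \cite{Tolk}. Let $\alpha_M$ be the best exponent in that theory. For Dini coefficients, nonlinear potential theory shows that $Du$ is continuous, see \cite{DM-CV, KM}, but no H\"older estimate holds in general. Teixeira \cite{T} discovered that, nevertheless,
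$$
	\sup_{B_r(X_0)} |u - u(X_0)| \le C r^{1+\alpha}, \qquad X_0 \in \S(u),
$$
for every $\alpha < \alpha_M$ compatible with the integrability of $\mu$.

\medskip

The proof in \cite{T} follows Caffarelli's compactness method \cite{C}. It consists of an approximation lemma proved by contradiction, an improvement of flatness, a reduction to small data and an induction on rescaled equations. To carry the condition $Du(X_0)=0$ to the limit, it quotes the uniform $C^1$ estimate of \cite{DM-CV, KM}. The later version of Ara\'ujo and Zhang \cite[Section 2]{AZ}, which builds on \cite{ATU} and allows $Du(X_0)$ to be merely small, has the same steps and the same input. For linear equations, Choi, Dong and Kim \cite{CDK} obtain a stronger conclusion without compactness. They use third derivative estimates for the frozen equation, which are unavailable for \eqref{Eq}.

\medskip

We prove the full theorem by direct estimates, quoting no gradient regularity result for equations with varying coefficients. Here is the idea, for $\mu=0$. Let $N(r)$ be the mean size of $Du$ in $B_r$, and $E(r)$ its mean oscillation. Comparison with the frozen equation gives $E(\varrho r) \lesssim \varrho^{\beta} N(r)$, up to a small error, for any $\beta<\alpha_M$. This cannot be iterated, since different quantities appear on the two sides. However, the Dini condition ensures that, over all the scales below $r$, the average of $Du$ moves by at most a multiple of $E(r)$ plus a small fraction of $N(r)$. At a critical point the averages tend to zero. Hence $N(r) \lesssim E(r)$ there, and the iteration closes.

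The tools are familiar. Freezing coefficients in this way goes back to Campanato \cite{Camp}. Summing the mean oscillation over geometric scales is how Duzaar and Mingione \cite{DM} prove gradient bounds, and the vanishing of the limiting slope is exploited, in the linear setting, in \cite{CDK}. The simplification comes from reading that summation in both directions. From large scales to small ones it is the known Lipschitz bound. From small scales to large ones it is the inequality $N \lesssim E$.

\medskip

Section \ref{sec prelim} lists the assumptions and the classical facts we use, and Section \ref{sec main} states the result. The proof occupies Sections \ref{sec approx}, \ref{sec scales} and \ref{sec end}.

\section{Preliminaries and classical tools}\label{sec prelim}

Let $1<p<\infty$ and $m := \max\{p,2\}$. The field $a \colon \Omega \times \mathbb{R}^n \to \mathbb{R}^n$ is continuous, of class $C^1$ in $\xi \ne 0$, and satisfies
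\begin{equation}\label{Hyp}
	\left\{
	\begin{array}{rll}
		|a(X,\xi)| + |\partial_\xi a(X,\xi)|\,|\xi| &\le& \Lambda |\xi|^{p-1}, \\
		\langle \partial_\xi a(X,\xi)\eta, \eta \rangle &\ge& \lambda |\xi|^{p-2}|\eta|^2, \\
		|a(X,\xi) - a(Y,\xi)| &\le& \tilde\Lambda\, \omega(|X-Y|)\, |\xi|^{p-1},
	\end{array}
	\right.
\end{equation}
where $\lambda, \Lambda, \tilde\Lambda>0$ and $\omega$ is a nondecreasing modulus of continuity with
\begin{equation}\label{Dini}
	\int_0^1 \omega(t)^{2/m}\, \frac{dt}{t} < \infty.
\end{equation}
Integrating the second condition in \eqref{Hyp} along segments gives the usual monotonicity inequality, with $c = c(p,\lambda)>0$:
\begin{equation}\label{mono}
	\langle a(X,\xi) - a(X,\eta), \xi - \eta \rangle \ge c\, (|\xi|+|\eta|)^{p-2} |\xi-\eta|^2.
\end{equation}

For concentric balls $B_r$ we write
$$
	(f)_r := \fint_{B_r} f \, dX, \qquad \|f\|_r := \Big( \fint_{B_r} |f|^p \, dX \Big)^{1/p},
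$$
so that $\|f\|_{\varrho r} \le \varrho^{-n/p}\|f\|_r$ for $0<\varrho \le 1$.

Consider the constant coefficient equations
\begin{equation}\label{const}
	-\div \left( \overline a(Dh) \right) = 0 \ \text{ in } B_r, \qquad h \in W^{1,p}(B_r),
\end{equation}
with $\overline a = \overline a(\xi)$ satisfying \eqref{Hyp}. As in \cite{KM, T}, $\alpha_M$ is the maximal exponent of their interior $C^{1,\beta}$ estimate. It is positive by \cite{DiB, Tolk}. Thus, for each $0<\beta<\alpha_M$ there is $H = H(n,p,\lambda,\Lambda,\beta)$ such that every solution to \eqref{const} satisfies
\begin{equation}\label{H}
	\osc_{B_{\varrho r}} Dh \le H \varrho^{\beta} \|Dh\|_r, \qquad 0<\varrho \le 1/2.
\end{equation}
(In \cite{T} the estimate is used for $h$ normalized in $L^p$. The form \eqref{H} follows by Poincar\'e's inequality, since $t^{1-p}\,\overline a(t\xi)$ satisfies \eqref{Hyp} for all $t>0$.)

From now on we fix
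\begin{equation}\label{alpha}
	\alpha \in (0,\alpha_M) \cap \Big(0, \frac{q-n}{(p-1)q}\Big], \qquad \beta := \frac{\alpha+\alpha_M}{2}, \qquad M := \|\mu\|_{L^q(\Omega)}^{1/(p-1)}.
\end{equation}
A constant is \emph{universal} if it depends only on $n,p,\lambda,\Lambda,\tilde\Lambda,\omega$ and $\alpha$. Unless we say otherwise, $C$ is universal. H\"older's inequality and the embedding $W^{1,1}_0 \subset L^{n/(n-1)}$ give, for $B_r \subset \Omega$, $r \le 1$ and $\phi \in W^{1,p}_0(B_r)$,
\begin{equation}\label{source}
	\Big| \fint_{B_r} \mu \phi \, dX \Big| \le C r^{1-n/q} \|\mu\|_{L^q(\Omega)} \|D\phi\|_r \le C (M r^{\alpha})^{p-1} \|D\phi\|_r.
\end{equation}
Testing \eqref{Eq} with $\zeta^p u$, for a cutoff function $\zeta$, and using \eqref{source} and Young's inequality, we get Caccioppoli's estimate
\begin{equation}\label{Cacc}
	\|Du\|_r \le C \left( r^{-1}\|u\|_{2r} + M r^{\alpha} \right), \qquad B_{2r} \subset \Omega, \quad 2r \le 1.
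\end{equation}

Our last tool is a weak form of the classical excess decay for \eqref{const}; see \cite{Lieb}, \cite[Theorem 3.1]{DM} and \cite[Lemma 2.2, Corollary 2.3]{DZ}. For completeness we derive it from \eqref{H} and the De Giorgi--Nash theorem. The latter states that a solution $v$ to $\div(A(X)Dv)=0$ in $B_r$, with $A$ measurable, bounded and uniformly elliptic, satisfies $\osc_{B_{\varrho r}} v \le C \varrho^{\beta_0}\|v\|_r$ for $\varrho \le 1/2$. Here $C$ and $\beta_0>0$ depend only on $n$, $p$ and the ellipticity ratio \cite[Theorems 8.17 and 8.22]{GT}.

\begin{lemma}\label{half}
There is a universal $\theta \in (0,1/2]$ such that every solution to \eqref{const} satisfies
$$
	\osc_{B_{\theta r}} Dh \le \tfrac12 \|Dh - \xi\|_r \qquad \text{for all } \xi \in \mathbb{R}^n.
$$
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $e := \|Dh-\xi\|_1$, and fix $s \le 1/2$ with $Hs^\beta \le 1/8$. If $|\xi| \le 4 s^{-n/p} e$, then $\|Dh\|_1 \le Ce$, and \eqref{H} gives $\osc_{B_\theta} Dh \le C\theta^\beta e$. Otherwise $\|Dh\|_1 \le 2|\xi|$, and \eqref{H} gives
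$$
	\sup_{B_s} |Dh - \xi| \le \osc_{B_s} Dh + s^{-n/p} e \le \tfrac12 |\xi|.
$$
For $|\nu|=1$ and $0<t<s/2$, the function $v := t^{-1}(h(\cdot + t\nu) - h) - \xi\cdot\nu$ then solves $\div(A Dv)=0$ in $B_{s/2}$, where
$$
	A := \int_0^1 \partial_\xi \overline a \big( (1-\tau) Dh + \tau Dh(\cdot + t\nu) \big) \, d\tau
$$
has universal ellipticity ratio. Applying the De Giorgi--Nash theorem and letting $t \to 0$, we obtain $\osc_{B_\theta} Dh \le C \theta^{\beta_0} e$ for $\theta \le s/4$. A small $\theta$ works in both cases.
\end{proof}

\section{The main result and its consequences}\label{sec main}

We shall see in Corollary \ref{two} that solutions are locally Lipschitz. Accordingly, $X_0 \in \S(u)$ means that the continuous representative of $u$ is differentiable at $X_0$, with zero gradient. Continuity of $Du$ is never needed.

\begin{theorem}\label{main}
Let $u \in W^{1,p}(\Omega)$ be a weak solution to \eqref{Eq}, under \eqref{Hyp} and \eqref{Dini}, with $\mu \in L^q(\Omega)$, $q>n$. Let $\alpha$ be as in \eqref{alpha}, $X_0 \in \S(u)$ and $d := \dist(X_0,\partial\Omega)$. Then, for $0<r\le d/2$,
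\begin{equation}\label{thesis}
	\sup_{B_r(X_0)} |u - u(X_0)| \le r \|Du\|_{L^\infty(B_r(X_0))} \le C \Big( \|u\|_{L^p(\Omega)} + \|\mu\|_{L^q(\Omega)}^{1/(p-1)} \Big) r^{1+\alpha},
\end{equation}
where $C$ depends only on $n,p,\lambda,\Lambda,\tilde\Lambda,\omega,\alpha$ and $d$.
\end{theorem}

This contains the main theorem of \cite{T}, namely Theorem 3.3 there, including the endpoint $\alpha = \frac{q-n}{(p-1)q}$ when it lies below $\alpha_M$. Indeed, that theorem assumes $2-\frac1n<p<n$. Its Dini condition is \eqref{Dini} when $p \ge 2$. When $p<2$ it asks that $\omega^{1-\sigma}$ be Dini for some $\sigma>0$, which implies \eqref{Dini}.

The other two results of \cite[Section 3]{T} follow from the same proof. The restriction on $\alpha$ in terms of $q$ enters only in \eqref{source}, so for $\mu=0$ every $\alpha<\alpha_M$ is allowed. Moreover, \eqref{H} is applied only to the frozen fields $a(Y,\cdot)$, and for linear fields it holds with any $\beta<1$. Hence solutions to $\div(a_{ij}(X)Du)=0$, with $a_{ij}$ uniformly elliptic and Dini continuous, satisfy \eqref{thesis} for every $\alpha<1$.

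\section{Summable approximation}\label{sec approx}

In this Section and the next, all balls are contained in $\Omega$ and centered at an arbitrary point $Y$. Let $h_r \in u + W^{1,p}_0(B_r)$ be the solution to $-\div\left(a(Y,Dh_r)\right)=0$ in $B_r$, which exists by the theory of monotone operators. Set
$$
	N(r) := \|Du\|_r, \qquad E(r) := \|Du - (Du)_r\|_r, \qquad \delta(r) := \|Du - Dh_r\|_r.
$$
We write $N(Y,r)$ when the center matters. The Dini condition is used only once, to add up the errors $\delta$.

\begin{lemma}\label{approx}
For every $\varepsilon>0$ there are $R_\varepsilon \in (0,1/2]$ and $C_\varepsilon$, depending only on $\varepsilon$ and universal quantities, such that for all $r \le R_\varepsilon$ and $k \ge 0$,
$$
	\sum_{j=0}^k \delta(\theta^j r) \le \varepsilon \max_{0 \le j \le k} N(\theta^j r) + C_\varepsilon M r^{\alpha}.
$$
\end{lemma}

\begin{proof}
Let $L := \max_{j \le k} N(\theta^j r) + K M r^\alpha$, with $K \ge 1$ to be chosen. We may assume $L>0$, since otherwise $u$ is constant in $B_r$ and the sum vanishes. Fix $s = \theta^j r$ with $j \le k$, and put
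$$
	w := u - h_s, \qquad G := |Du| + |Dh_s|, \qquad I := \fint_{B_s} G^{p-2}|Dw|^2 \, dX,
$$
the integrand being zero where $G=0$. Testing the equation for $h_s$ with $w$ gives $c\|Dh_s\|_s^p \le \Lambda \|Dh_s\|_s^{p-1} N(s)$, whence $\|G\|_s \le CL$. Now test both equations with $w$. By \eqref{mono}, \eqref{Hyp}, \eqref{source} and the Cauchy--Schwarz inequality,
\begin{align*}
	cI &\le \fint_{B_s} \langle a(Y,Du) - a(X,Du), Dw \rangle \, dX + \fint_{B_s} \mu w \, dX \\
	&\le C\omega(s) L^{p/2} I^{1/2} + C (Ms^\alpha)^{p-1} L.
\end{align*}
Since $Ms^\alpha \le \theta^{j\alpha} L/K$, Young's inequality yields
$$
	I \le C L^p \left[ \omega(s)^2 + (\theta^{j\alpha}/K)^{p-1} \right].
$$
If $p \ge 2$, then $\delta(s)^p \le I$, because $|Dw| \le G$. If $p<2$, H\"older's inequality gives $\delta(s)^2 \le I\, \|G\|_s^{2-p}$. In either case $(\delta(s)/L)^m \le C I/L^p$. We take $m$-th roots and add over $j$. As $\omega$ is nondecreasing and $\theta \le 1/2$,
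$$
	\sum_{j=0}^k \delta(\theta^j r) \le CL \left[ \int_0^{2r} \omega(t)^{2/m} \, \frac{dt}{t} + K^{-(p-1)/m} \right].
$$
The right-hand side is at most $\varepsilon L$ for $r$ small and $K$ large.
\end{proof}

\section{Control across scales}\label{sec scales}

By the triangle inequality,
$$
	E(\varrho r) \le \osc_{B_{\varrho r}} Dh_r + 2\varrho^{-n/p}\delta(r), \qquad 0<\varrho\le 1/2.
$$
We bound the oscillation either by Lemma \ref{half}, with $\xi = (Du)_r$, or by \eqref{H}. This gives, respectively,
\begin{align}
	E(\theta r) &\le \tfrac12 E(r) + C\delta(r), \label{EE} \\
	E(\varrho r) &\le H\varrho^{\beta} N(r) + C\varrho^{-n/p}\delta(r). \label{EN}
\end{align}
Summing the first of these produces the key inequality.

\begin{proposition}\label{key}
There is a universal $R_0 \in (0,1/2]$ such that, for $r \le R_0$,
\begin{equation}\label{key ineq}
	\sup_{j \ge 0} N(\theta^j r) \le 2 \inf_{i \ge 0} |(Du)_{\theta^i r}| + C \left( E(r) + M r^\alpha \right).
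\end{equation}
\end{proposition}

\begin{proof}
Let $N_j, E_j, \delta_j$ and $\xi_j$ denote $N, E, \delta$ and the average of $Du$ at radius $\theta^j r$. Adding \eqref{EE} over the first $k$ scales and absorbing, we find
$$
	\sum_{j=0}^k E_j \le 2E_0 + C\sum_{j=0}^k \delta_j.
$$
Also $N_j \le |\xi_j| + E_j$ and $|\xi_{j+1} - \xi_j| \le \theta^{-n/p}E_j$. Therefore, for any $i \le k$,
$$
	\max_{j \le k} N_j \le |\xi_i| + C\sum_{j=0}^k E_j \le |\xi_i| + C_0 E_0 + C_0 \sum_{j=0}^k \delta_j,
$$
with $C_0$ universal. Lemma \ref{approx} with $\varepsilon = 1/(2C_0)$ now gives
$$
	\max_{j \le k} N_j \le 2|\xi_i| + C(E_0 + Mr^\alpha).
$$
Let $k \to \infty$ and take the infimum over $i$.
\end{proof}

\begin{corollary}\label{two}
Let $r \le R_0$. If $Y$ is a Lebesgue point of $|Du|^p$, then
\begin{equation}\label{down}
	|Du(Y)| \le C \left( N(r) + M r^\alpha \right).
\end{equation}
In particular, $u$ is locally Lipschitz. If $Y \in \S(u)$, then
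\begin{equation}\label{up}
	N(r) \le C \left( E(r) + M r^\alpha \right).
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{down}, take $i=0$ and $j \to \infty$ in \eqref{key ineq}, and use $|(Du)_r| \le N(r)$ and $E(r) \le 2N(r)$. For \eqref{up}, take $j=0$ and $i \to \infty$. Indeed, if $Y \in \S(u)$ and $\nu$ is the outer unit normal, the divergence theorem gives
\[
	(Du)_s = \frac{1}{|B_s|} \int_{\partial B_s} \big( u - u(Y) \big) \nu \, d\mathcal{H}^{n-1} \longrightarrow 0 \quad \text{as } s \to 0. \qedhere
\]
\end{proof}

\section{End of the proof}\label{sec end}

We now prove Theorem \ref{main}. Center the balls at $X_0 \in \S(u)$. For $r \le \min\{R_0, d\}$ and $\varrho \le 1/2$, estimate \eqref{up} at radius $\varrho r$, followed by \eqref{EN}, gives
$$
	N(\varrho r) \le C_1 \left( \varrho^{\beta} N(r) + \varrho^{-n/p}\delta(r) + M r^\alpha \right),
$$
with $C_1$ universal and independent of $\varrho$. Since $\beta>\alpha$, we can fix $\varrho$, and then $\varepsilon$, so that
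$$
	C_1 \left( \varrho^\beta + \varrho^{-n/p}\varepsilon \right) \le \tfrac12 \varrho^\alpha.
$$
Let $R := \min\{R_0, R_\varepsilon, d/4\}$. By Lemma \ref{approx} with $k=0$, the function $\Phi(r) := r^{-\alpha}N(r)$ satisfies
$$
	\Phi(\varrho r) \le \tfrac12 \Phi(r) + CM, \qquad 0<r \le R.
$$
Hence $\Phi(\varrho^k R) \le \Phi(R) + 2CM$ for all $k \ge 0$.

From here on $C$ may also depend on $d$. Put $Q := \|u\|_{L^p(\Omega)} + M$. By \eqref{Cacc},
\begin{equation}\label{start}
	N(Y,R) \le CQ \qquad \text{for all } Y \in B_{d/2}(X_0).
\end{equation}
In particular $\Phi(R) \le CQ$. Since $N(r) \le \varrho^{-n/p}N(\varrho^k R)$ when $\varrho^{k+1}R < r \le \varrho^k R$, we conclude that
$$
	N(X_0,r) \le CQ\, r^\alpha, \qquad 0<r\le R.
$$

Finally, let $Y$ be a Lebesgue point of $|Du|^p$ with $0< s := |Y-X_0| < d/2$. If $s \le R/2$, then \eqref{down} and the inclusion $B_s(Y) \subset B_{2s}(X_0)$ give
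$$
	|Du(Y)| \le C \left( N(X_0,2s) + M s^\alpha \right) \le CQ\, s^\alpha.
$$
If $s>R/2$, the same bound follows from \eqref{down} at radius $R$ and \eqref{start}. This proves the second inequality in \eqref{thesis}. The first holds because $u$ is Lipschitz on the convex set $B_r(X_0)$. \qed

\begin{thebibliography}{99}

\bibitem{ATU} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}. Adv. Math. \textbf{316} (2017), 541--553.

\bibitem{AZ} D. J. Ara\'ujo and L. Zhang, \emph{Optimal $C^{1,\alpha}$ estimates for a class of elliptic quasilinear equations}. arXiv:1507.06898.

\bibitem{C} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}. Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{Camp} S. Campanato, \emph{Equazioni ellittiche del II ordine e spazi $\mathcal{L}^{(2,\lambda)}$}. Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 321--381.

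\bibitem{CDK} J. Choi, H. Dong and S. Kim, \emph{Refined regularity at critical points for linear elliptic equations}. arXiv:2506.08281.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}. Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DZ} H. Dong and H. Zhu, \emph{Gradient estimates for singular $p$-Laplace type equations with measure data}. arXiv:2102.08584.

\bibitem{DM-CV} F. Duzaar and G. Mingione, \emph{Gradient continuity estimates}. Calc. Var. Partial Differential Equations \textbf{39} (2010), 379--418.

\bibitem{DM} F. Duzaar and G. Mingione, \emph{Gradient estimates via non-linear potentials}. Amer. J. Math. \textbf{133} (2011), 1093--1149.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}. 2nd ed., Springer, 1983.

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Universal potential estimates}. J. Funct. Anal. \textbf{262} (2012), 4205--4269.

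\bibitem{Lewis} J. L. Lewis, \emph{Regularity of the derivatives of solutions to certain degenerate elliptic equations}. Indiana Univ. Math. J. \textbf{32} (1983), 849--858.

\bibitem{Lieb} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}. Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{T} E. V. Teixeira, \emph{Regularity for quasilinear equations on degenerate singular sets}. Math. Ann. \textbf{358} (2014), 241--256; arXiv:1204.6607, whose numbering we follow.

\bibitem{Tolk} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}. J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Uhl} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}. Acta Math. \textbf{138} (1977), 219--240.

\bibitem{U} N. N. Ural'tseva, \emph{Degenerate quasilinear elliptic systems}. Zap. Nauchn. Sem. LOMI \textbf{7} (1968), 184--222.

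\end{thebibliography}

\end{document}
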